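# Exact and swap-robust access balancing: supermagic labelings of regular graphs and Steiner systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the supermagic regular graphs of large order $n$ and degree at least $\log^{25}n$, and we prove MacDougall's conjecture in the same range. For fixed block size, we show that every large Steiner system has a perfectly balanced block labeling whenever its average load is an integer. In particular, every large Steiner triple system has one. We also determine the asymptotically optimal robustness against popularity swaps for many fractional repetition codes. For highly connected graphs, optimal robustness is compatible with exact balance.

## 1. Introduction

Consider a $k$-uniform $d$-regular hypergraph ($k\ge2$, no repeated edges) with $n$ vertices, $m=nd/k$ edges and incidence matrix $A$. As a fractional repetition code, its vertices are servers and its edges are data items.

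A *labeling* is a bijection $x:E\to\{1,\dots,m\}$. The *load* of a vertex $v$ is $(Ax)_v$, and the average load is
$$c=d(m+1)/2.$$
The *imbalance* of $x$ is the largest difference between two loads. A labeling with imbalance $0$ is *supermagic*, or *egalitarian*. Following Wei, Zhang and Ge [1], let $R_p(x)$ be the largest imbalance of a labeling $x'$ with $\|x'-x\|_\infty\le p$.

### Previous results

**Graphs.** A graph is *magic* if some distinct positive edge labels, not necessarily consecutive, give equal loads. Doob [2] characterized the regular magic graphs. Supermagic labelings are known for special families, such as complete graphs (Stewart [3]) and regular complete multipartite graphs and cubes (Ivančo [4]). We know of no earlier characterization of supermagic regular graphs, even for degree at least $n/2$.

A *vertex-magic total labeling* assigns $1,\dots,m+n$ bijectively to the vertices and edges so that the label of a vertex plus its load is constant. MacDougall conjectured that every regular graph of degree at least $2$, other than $2K_3$, has one. Gray [5] proved this for several classes, including Hamiltonian regular graphs of odd order.

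**Designs.** Access balancing was introduced by Dau and Milenkovic [6] and linked to supermagic labelings in [7]. Colbourn [8] constructed egalitarian Steiner triple systems for more than two thirds of the admissible orders. For Steiner systems $S(t,k,n)$ with suitable block partitions, he obtained imbalance $O(n^{(t+1)/2}\log n)$.

**Robustness.** For $K_n$, the main result of [1] gives imbalance at most $7n$ and $R_p\le(1+\varepsilon)pn$ when $1\ll p\ll n$. That paper asks for imbalance $o(n)$ (its Problem 2), for Turán graphs (Problem 3), and for hypergraphs such as transversal designs and generalized polygons (Problem 5).

### New results

Logarithms are to base $2$.

**Theorem A.** Let $n$ be sufficiently large, and let $G$ be a $d$-regular graph on $n$ vertices with $d\ge\log^{25}n$.

1. $G$ is supermagic if and only if $G$ is magic, $c$ is an integer, and $c|V(C)|$ is even for every component $C$.
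2. If $G$ is connected and magic and $c$ is not an integer, then $G$ has a labeling with imbalance $1$.
3. If $G$ is also $\log^{17}n$-edge-connected, the labelings in 1 and 2 can be chosen so that $R_p=(1+o(1))pd$ simultaneously for all $1\le p=o(d)$. This is asymptotically optimal.
4. $G$ has a vertex-magic total labeling.

A *2-design* covers all pairs of vertices equally often. A *transversal design* has $k$ groups of $d$ vertices, each edge meets each group once, and each pair of vertices from different groups lies in exactly one edge.

**Theorem B.** Fix $k$ and let $n$ be sufficiently large. A 2-design or transversal design with block size $k$ on $n$ points is supermagic if and only if $Au=c\mathbf 1$ has an integer solution.

A Steiner system $S(t,k,n)$ with $2\le t<k$ is supermagic if and only if $c$ is an integer. In particular, every sufficiently large Steiner triple system is supermagic.

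**Theorem C.** Let $m$ be sufficiently large and $d\ge k\log^{16}m$. Every 2-design, transversal design, generalized polygon or edge-transitive hypergraph with these parameters has a labeling $x$ with imbalance at most $2k+2$ such that, for all $p$,
$$R_p(x)\le 2p\Big(d-\big(1-\tfrac7{\log m}\big)\lfloor d/k\rfloor\Big)+4p^2+2k+2 .$$
Conversely, in any regular uniform hypergraph in which two edges share at most one vertex, every labeling satisfies
$$R_p(x)\ge 2pd(1-1/k)(1-p/m)-6p .$$

When both bounds apply and $p=o(d)$, the optimal ratio $R_p/(2pd)$ is therefore $1-1/k+o(1)$. Theorem A settles Problems 2 and 3 of [1] for large $n$, with the least possible imbalance. Theorems B and C answer Problem 5 in the stated ranges.

For $k\ge3$, we obtain exact balance and optimal robustness from different labelings. We do not treat bounded degree or Zipf-distributed weights. The proofs are nonconstructive, and the exponents are not optimized.

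The main tool is an absorbing lemma, in the sense of Rödl, Ruciński and Szemerédi [9], that assumes no local structure. It uses Beck's pigeonhole method for partial colourings [10] and an extremal choice of sumset in the spirit of Petridis [11]. Deng and Yu [12] recently showed how to realize linear conditions modulo a prime by a permutation of the labels. Here we realize equations over $\mathbb Z$.

### Conventions

Throughout, $m$ is large and
$$L=\log m,\qquad \delta=L^{-7},\qquad h=\lfloor m/L^2\rfloor .$$
We shift the labels to $I=\{1,\dots,m\}-\lceil m/2\rceil$, whose mean is $\mu\in\{0,\frac12\}$. In a regular hypergraph this shifts all loads equally. We write $\sigma(\cdot)$ for the sum of a vector or set. Vectors on subsets are extended by zero.

A matrix $M$ is *admissible* if its entries lie in $\{0,\pm1\}$, it has at most $\delta m$ rows and at most $m$ columns, and its row space contains $\mathbf 1$. We write $y\sim y'$ when $My=My'$. This implies $\sigma(y)=\sigma(y')$.

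## 2. The absorbing lemma

The following lemma lets a set of columns take any suitable set of leftover labels without changing its contribution to the loads.

**Lemma 1.** Let $M$ be admissible, let $F$ be a set of columns of even size, and let $T$ be an integer with $100h\le T\le|F|$. There is an integer vector $\beta\in[-T,T]^F$ with $\sigma(\beta)=0$ and the following property. For every set $\Omega$ of integers satisfying
$$[-T,T]\setminus[-h,h]\subseteq\Omega\subseteq[-T,T],\qquad|\Omega|=|F|,\qquad\sigma(\Omega)=0,$$
there is a bijection $x:F\to\Omega$ with $x\sim\beta$.

**Proof.** *Step 1: batches of switches.* A *switch* is a triple $(e,f,t)$ with distinct $e,f\in F$ and an integer $1\le t\le T$. In sums, it stands for the vector $t(M_e-M_f)$. A *family* is a set of switches with pairwise disjoint columns.

Let $S(\mathcal B)$ be the set of subset sums of a family $\mathcal B$. If $M$ has $N$ rows, then
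$$|S(\mathcal B)|\le(2m^2+1)^N\le2^{3NL}.$$

Successively choose families, called *batches*. Each batch maximizes $\log|S(\mathcal B)|-|\mathcal B|/4$ among families avoiding the columns of earlier batches. Comparison with the empty family gives $|\mathcal B|\le12NL$.

Choose $2\lceil7L\rceil$ *blocks*, each consisting of $\lceil16L\rceil$ batches. Together they occupy a set $B$ of $O(NL^3)\le h$ columns. By maximality, every batch $\mathcal B$ and every nonempty family $U$ avoiding $B$ satisfy
$$|S(\mathcal B)+S(U)|\le2^{|U|/4}|S(\mathcal B)|.\tag{1}$$

Call $b\in S(\mathcal B)$ *good for $U$* if
$$b-\sum_{g\in U}\chi_g\,g\in S(\mathcal B)$$
for some $\chi\in\{0,\pm1\}^U$ with at least $|U|/10$ nonzero entries. Otherwise call $b$ *bad*.

Consider the map $(b,U')\mapsto b+\sum_{g\in U'}g$, defined for bad $b$ and $U'\subseteq U$. Within a fibre, $U'$ determines $b$. Any two of the sets $U'$ in a fibre differ in fewer than $|U|/10$ elements, since the values $b$ are bad. The binary entropy of $1/10$ is less than $1/2$, so each fibre has size at most $2^{|U|/2}$. By (1), the bad elements form at most a $2^{-|U|/4}$ fraction of $S(\mathcal B)$.

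Choose an *initial sum* uniformly from each $S(\mathcal B)$, independently. All initial sums in a given block are bad for $U$ with probability at most $m^{-4|U|}$. There are at most $m^{3j}$ families of size $j$. By a union bound, we can fix the initial sums so that:

$(*)$ For every nonempty family $U$ avoiding $B$, every block contains a batch whose initial sum is good for $U$.

*Step 2: defining $\beta$.* For each switch $(e,f,t)$ in a batch, reserve two labels $a,a+t$ with $a\in[-T,0]$. Choose them greedily so that all reserved labels have distinct absolute values greater than $h$. At most $8h+3$ values of $a$ are excluded at any step.

The switch is *off* if $e,f$ receive $a,a+t$ in that order, and *on* if they receive them in the other order. Turning it on adds $t(M_e-M_f)$ to the image under $M$. In each batch, turn on a subfamily whose sum is the initial sum. By resetting its switches, we can later move a batch to any of its subset sums while keeping its label set.

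Give the negatives of the reserved labels to $|B|$ further columns of $F$. Give the value $0$ to the set $Y$ of remaining columns. This defines $\beta$, and $|Y|$ is even.

*Step 3: partitioning the remaining labels.* Given $\Omega$, let $\Omega'$ be obtained by removing the $2|B|$ labels used in Step 2. We partition $\Omega'$ into zero-sum pairs and zero-sum quadruples.

Call $a\in\Omega'$ *unmatched* if $a=0$ or $-a\notin\Omega'$. The unmatched elements lie in $[-h,h]$ and have sum zero. Their number is even and at most $h+1$. Order them so that all partial sums lie in $[-h,h]$, by always following a nonzero partial sum with an element of opposite sign. Cut this sequence at every even position where the partial sum vanishes.

Each resulting segment $b_1,\dots,b_{2j}$ has $j\ge2$, because no two unmatched elements sum to zero. Start with $(u,v)=(b_1,b_2)$. For $i=2,\dots,j-1$, choose an integer $y\in(3h,T-2h]$ such that
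$$y,\qquad u'=u+v-y,\qquad v'=b_{2i-1}+b_{2i}+y$$
have absolute values not used earlier in this step or in Step 2. At most $9h$ choices are excluded. These three absolute values lie in $(h,T]$. They are distinct because $u+v$, $b_{2i-1}+b_{2i}$ and $u'+v'$ are nonzero. Form the quadruples
$$\{u,v,-y,-u'\},\qquad\{b_{2i-1},b_{2i},y,-v'\},$$
and replace $(u,v)$ by $(u',v')$. Finish the segment with $\{u,v,b_{2j-1},b_{2j}\}$. After all segments are treated, the rest of $\Omega'$ consists of pairs $\{a,-a\}$.

*Step 4: realizing the labels.* A *split* replaces equal values $a,a$ on two columns by $a+t,a-t$, in either order.

One split turns two zeros into a given zero-sum pair. A zero-sum quadruple consists of two pairs with integer means $a$ and $-a$, because two of its elements have equal parity and then so do the other two. It therefore arises from four zeros in two rounds of splits, passing through $a,a,-a,-a$.

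Thus two rounds of disjoint splits turn the zero vector on $Y$ into a bijection onto $\Omega'$, whichever order each split takes. All the splits have $t\le T$.

Regard a round as a family $U$ of switches, and take an unused block. By $(*)$, we can perform at least a tenth of these splits, in the orders given by $\chi$, and cancel their effect by resetting one batch. Repeat with the remaining splits and a new block. Since $0.9^{7L}m<1$, each round ends within $\lceil7L\rceil$ blocks. The image under $M$ never changes. ∎

## 3. Realizing prescribed loads

Let $M$ be admissible, with column set $E$. Let $W$ be the set of vectors $w$ in its row space with $\|w\|_1\le1$. Define
$$\|y\|_M=\min_{y'\sim y}\|y'\|_\infty=\max_{w\in W}\langle w,y\rangle,\qquad\rho=\rho(M)=\mathbb E\|\varepsilon\|_M ,$$
where $\varepsilon$ is uniform on $\{\pm1\}^E$. The two expressions for the seminorm agree by linear programming duality.

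A *$q$-random* set contains each column independently with probability $q$. Call $X\subseteq E$ *$q$-typical* if
$$\tfrac q2\|w\|_1\le\sum_{e\in X}|w_e|\le\tfrac{3q}2\|w\|_1\qquad(w\in W).$$
Such a set has size between $q|E|/2$ and $3q|E|/2$. By duality it also has the following properties.

- **(T1)** Every $y$ supported on $X$ satisfies $\|y\|_M\le2q\|y\|_\infty$.
- **(T2)** Every $y\in\mathbb R^E$ is equivalent to a vector on $X$ with entries at most $(2/q)\|y\|_M$ in absolute value.

Let $\Pi$ be the orthogonal projection onto the row space. The *leverage* of a column $e$ is $\Pi_{ee}$.

**Lemma 2.**

(a) If vectors $v_i$ have disjoint supports of size at most two and $\|v_i\|_\infty\le a$, then $\|\sum\pm v_i\|_M\le2a\rho$ for some choice of signs.

(b) For every $y\in[0,1]^X$ there is $z\in\{0,1\}^X$ with $\|z-y\|_M\le2\rho$. If $\sigma(y)$ is an integer, we may require $\sigma(z)=\sigma(y)$.

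(c) With probability at least $1-8\rho/q$, a $q$-random set is $q$-typical and remains so after deleting any one element.

(d) If all leverages are at most $L^{-16}$, then $\rho\le\delta$.

**Proof.** (a) By convexity, $\mathbb E\|(\varepsilon_eb_e)_e\|_M\le a\rho$ whenever $\|b\|_\infty\le a$. Write each $v_i$ as a sum of two one-coordinate vectors, choose random signs, and use the triangle inequality.

(b) We round one binary digit at a time, as in [13]. By approximation, preserving the sum if it is an integer, assume $y$ is dyadic. At the last digit $j$, pair up the coordinates that are odd multiples of $2^{-j}$. At most one is left over, and none if the sum is an integer. Move each pair by $\pm2^{-j}(1,-1)$ and any leftover coordinate by $\pm2^{-j}$, using (a). Summing the errors over $j\ge1$ gives at most $2\rho$.

(c) Symmetrization and the contraction inequality [14, Theorem 4.12] give
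$$\mathbb E\max_{w\in W}\Big|\sum_{e\in X}|w_e|-q\|w\|_1\Big|\le\mathbb E\max_{w\in W}\Big|\sum_e\varepsilon_e|w_e|\Big|\le2\,\mathbb E\max_{w\in W}\Big|\sum_e\varepsilon_ew_e\Big|=2\rho.$$
Apply Markov's inequality at $q/4$. We may assume $\rho\le q/8$. Deleting one element changes the sum by $|w_e|\le\|\mathbf 1_e\|_M\le\rho$.

(d) We have $\varepsilon\sim\Pi\varepsilon$ and $\sum_f\Pi_{ef}^2=\Pi_{ee}$. Hence
$$\rho\le\mathbb E\|\Pi\varepsilon\|_\infty\le\sqrt{2L^{-16}\ln(2m)}\le\delta.\qquad∎$$

Let $\mathcal P$ be a partition of $E$. Call $x$ *$\mathcal P$-clustered* if, for each part $P$ with $|P|\ge L^3$, the set $x(P)$ contains two disjoint integer intervals of total size at least $(1-7/L)|P|$.

The next proposition reduces the construction of a labeling to the rounding of one real vector.

**Proposition 3.** Let $M$ be admissible with $|E|=m-s$, where $0\le s\le\delta m$, and suppose $\rho(M)\le\delta$. Let $u\in\mathbb R^E$ satisfy $\|u\|_\infty\le\delta m$. Let $\mathcal P$ be a partition of $E$, and let $\mathcal X$ be a collection of subsets that contains an $L^{-4}$-random set with probability at least $1/2$.

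Then there are $X\in\mathcal X$ and $y\in\mathbb R^X$ such that $u-y$ is equivalent to an integer vector and the following holds. Suppose that $z\in\mathbb Z^X$, that $\Theta$ is a set of $s$ integers in $[-\delta m,\delta m]$, and that
$$\|z-y\|_\infty\le3,\qquad\sigma(u+z-y)+\sigma(\Theta)=\sigma(I).\tag2$$
Then there is a $\mathcal P$-clustered bijection $x:E\to I\setminus\Theta$ with $x\sim u+z-y$.

**Proof.** Put $q=L^{-4}$ and $J=\lfloor\log(h/4)\rfloor$. Assign the columns independently to disjoint sets $F,K,X_0,\dots,X_J$, with respective probabilities $1/L,1/L,q,\dots,q$. The unassigned columns form the *bulk*.

By Lemma 2(c) and Chernoff's inequality, there is an outcome in which:

- all these sets are typical, even after one deletion;
- $X:=X_0$ belongs to $\mathcal X$;
- each part $P$ with $|P|\ge L^3$ has at most $6|P|/L$ columns outside the bulk.

Move at most one column from each of $F,K,X_1$ to the bulk, so that $|F|$ and $|K|$ are even and
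$$|F|+\sum_j|X_j|+s=2T+1$$
for an integer $T$. Since $\sum_j|X_j|=O(m/L^3)$, we have $100h\le T\le\min(|F|,m/L)$. We build an integer vector $x^0$ in four pieces.

*On $F$.* Use the vector $\beta$ from Lemma 1.

*On $K$.* Let $I^+$ consist of the $|K|/2$ largest integers below $m/2$, and let $\gamma\ge m/4$ be its mean. By (T1) and (T2), $-\beta$ is equivalent to a zero-sum vector on $K$ with entries bounded by $4T\le\gamma$. By Lemma 2(b), round this vector to one with half its entries $\gamma$ and half $-\gamma$.

Label the two halves with $I^+$ and $-I^+$. In each half, place labels symmetric about the mean on pairs of columns, and choose their order by Lemma 2(a). The resulting vector on $F\cup K$ has seminorm $O(\rho m)$.

*On the bulk.* If $m$ is even, give one column the label $m/2$. List the other columns part by part and pair consecutive columns. Give the $i$th pair the labels $\pm(T+i)$, in the order supplied by Lemma 2(a). This piece has seminorm $O(\rho m)$ and ensures that the final labeling is $\mathcal P$-clustered. Every label outside $[-T,T]$ has now been used exactly once.

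*On $X_0,\dots,X_J$.* Greedily choose integers $a_e\in[h/2,3h/4]$ so that the following lists are pairwise disjoint:
$$\{a_e-4,\dots,a_e+4\}\quad(e\in X_0),\qquad\{a_e-2^j,a_e+2^j\}\quad(e\in X_j,\ j\ge1).$$
This is possible because there are only $O(m/L^3)$ lists. By Lemma 2(a), negate some of the $a_e$, together with their lists, so that $\|a\|_M\le2\rho h$. Set $x^0_e=a_e$. All listed labels have absolute value in $[h/4,h]$.

At this point
$$\|u-x^0\|_M=O(\delta m)\le q2^{J-1}.$$
We reduce this error for $j=J,\dots,1$ in turn. Suppose $\|u-x^0\|_M\le q2^{j-1}$. By (T2), the error is equivalent to a vector in $[-2^j,2^j]^{X_j}$. Round that vector to entries $\pm2^j$ by Lemma 2(b), and add the result to $x^0$. The new error has seminorm at most $2^{j+2}\rho\le q2^{j-2}$.

At the end, (T2) gives $u-x^0\sim y$ for some $y\in[-1,1]^X$.

Now let $z$ and $\Theta$ satisfy (2). Then $\|z\|_\infty\le4$, so the values of $x^0+z$ outside $F$ are distinct elements of $I\setminus\Theta$. Let $\Omega$ be the set of unused elements of $I\setminus\Theta$. It has size $|F|$, lies in $[-T,T]$, and contains $[-T,T]\setminus[-h,h]$. By (2), its sum is $\sigma(\beta)=0$. Lemma 1 replaces $\beta$ by an equivalent bijection onto $\Omega$. ∎

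## 4. Robustness: proof of Theorem C

We use the following form of the Beck–Fiala argument [15].

**Lemma 4.** Let $A$ be the incidence matrix of a $k$-uniform hypergraph. Every real vector $y$ with integer sum can be rounded, each coordinate up or down, to an integer vector $z$ with $\sigma(z)=\sigma(y)$ and $\|A(z-y)\|_\infty\le k+1$.

**Proof.** Suppose $f>k+1$ coordinates are nonintegral. At most $kf/(k+1)<f-1$ vertices meet more than $k$ of these edges. Move the nonintegral coordinates, preserving the total and the loads of those vertices, until one becomes an integer. Repeat. When $f\le k+1$, finish by any rounding that preserves the total. A load changes only after at most $k+1$ of its edges remain nonintegral. ∎

We also need an identity for designs. In a 2-design covering each pair $\lambda_2$ times, $AA^{\mathsf T}$ acts as $\theta=d-\lambda_2$ on zero-sum vectors. In a transversal design, it acts as $\theta=d$ on vectors having sum zero on every group. In both cases, the orthogonal projection $Q$ onto $\ker A$ therefore satisfies
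$$\theta Qy=\theta y-A^{\mathsf T}Ay\qquad\text{whenever }\sigma(y)=0.\tag3$$

**Upper bound.** In each class listed in Theorem C, all columns have the same leverage. For designs, (3) shows that $\Pi-A^{\mathsf T}A/\theta$ is a constant matrix. For generalized polygons, $\Pi$ is a polynomial in the adjacency matrix of the distance-regular graph on the lines. The edge-transitive case follows from symmetry.

The leverages sum to the rank, so each is at most $n/m=k/d\le L^{-16}$. Thus $A$ is admissible and $\rho(A)\le\delta$.

By Hall's theorem, assign each edge to one of its vertices so that every vertex receives at least $\lfloor d/k\rfloor$ edges. Let $\mathcal P$ be the resulting partition. Apply Proposition 3 with $s=0$ and $u=\mu\mathbf 1$. The vector $y$ has integer sum, so we can round it by Lemma 4. This gives a $\mathcal P$-clustered labeling with imbalance at most $2k+2$.

As observed in [1], intervals of labels resist swaps. Consider a permutation moving each label by at most $p$. It takes $j\le p$ labels out of any given initial segment, and raises the sum of that segment by between $0$ and $j(2p-j)\le p^2$. It therefore changes the sum of any interval by at most $p^2$.

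If two intervals account for $a$ of the labels at a vertex, its load consequently changes by at most
$$p(d-a)+2p^2.\tag4$$
This proves the upper bound.

**Lower bound.** We refine the swap argument of [1], and may assume $p<m$. Let $e_i$ be the edge with the $i$th smallest label. Choose vertices $u,v$ independently and uniformly, and put
$$w_i=\mathbf 1[u\in e_i]-\mathbf 1[v\in e_i].$$
The load of $u$ minus that of $v$ initially has expectation zero. If $w_i>w_{i+p}$, swapping the labels of $e_i$ and $e_{i+p}$ raises this difference by $p(w_i-w_{i+p})$.

Two such swaps overlap only when $(w_i,w_{i+p},w_{i+2p})=(1,0,-1)$. This has probability at most $(k/n)^2$ for each $i$. In that case omit the second swap, losing $p$. Perform all the other swaps.

Put $a=|e_i\setminus e_{i+p}|/n$, which lies between $(k-1)/n$ and $k/n$. Then $\mathbb E(w_i-w_{i+p})_+=2a-2a^2$. The expected total gain is at least
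$$p\left(\frac{2(m-p)(k-1)}n-\frac{3mk^2}{n^2}\right).$$
The bound follows from $m=nd/k$ and $d(k-1)\le n-1$. ∎

## 5. Graphs: proof of Theorem A

**Lemma 5.** Let $y$ be a real edge weighting of a graph, with integer loads and integer sum on each component. There is an integer weighting $z$ with the same loads and $\|z-y\|_\infty\le3$.

**Proof.** Lift $y$ to the bipartite double cover, which has edges $u^+v^-$ and $v^+u^-$ for each edge $uv$. By integrality of bipartite flows, round each lifted weight up or down while preserving all loads. Averaging the two lifts gives a half-integral weighting with the original loads.

The nonintegral edges form a subgraph with all degrees even. Add $+\frac12,-\frac12$ alternately along an Euler tour of each component of this subgraph. An even tour changes no load. An odd tour changes only the load of its starting vertex, by $\pm1$, and we may choose the sign.

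Each component of the original graph has integer total weight, so it contains an even number of odd tours. Pair their starting vertices by edge-disjoint paths in a spanning tree. Add $+1,-1$ alternately along each path, and choose the signs of the tours to cancel the changes at its ends. Each weight moves by at most $1+\frac12+1$. ∎

Put $\lambda=L^{16}$. Call a graph *sturdy* if each nontrivial component is $\lambda$-edge-connected and either is bipartite or cannot be made bipartite by deleting fewer than $\lambda$ edges.

**Lemma 6.** Let $G$ be a sturdy graph with at most $\delta m$ vertices and $m-s$ edges, where $0\le s\le\delta m$. Let $u$ be an integer weighting and $\Theta$ a set of $s$ integers, all bounded in absolute value by $\delta m$, with $\sigma(u)+\sigma(\Theta)=\sigma(I)$. For every partition $\mathcal P$, there is a $\mathcal P$-clustered bijection $E\to I\setminus\Theta$ with the same loads as $u$.

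**Proof.** First, each nontrivial component of the double cover is $\lambda$-edge-connected. This is clear above a bipartite component. Above a nonbipartite component $C$, consider a cut, and let $U$ be the set of vertices whose two lifts it separates.

- If $\emptyset\ne U\ne V(C)$, each edge leaving $U$ has a lift in the cut.
- If $U=\emptyset$, the cut is the lift of a cut of $C$.
- If $U=V(C)$, the cut contains the lifts of all monochromatic edges of some 2-colouring of $C$.

In each case the cut has at least $\lambda$ edges.

By Karger and Stein [16], a $\lambda$-edge-connected graph on $N$ vertices has at most $N^{2j}$ cuts of size at most $j\lambda$, for each integer $j\ge1$. So the components of $G$, or of its double cover, have at most $m^{2j+3}$ cuts with size in $[j\lambda,(j+1)\lambda)$.

Orient the double cover from $+$ to $-$, and give both lifts of $e$ the same random flow $\varepsilon_e\in\{\pm1\}$. By Hoeffding's inequality, the net flow across a cut of size $b$ exceeds $\delta b/2$ in absolute value with probability at most $2\exp(-\delta^2b/16)$. Since $\delta^2\lambda=L^2$, with probability $1-e^{-\Omega(L^2)}$ this happens for no cut.

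Given $w=A^{\mathsf T}\phi$, put potential $\pm\phi(v)$ at $v^\pm$. Both lifts of $e$ then have potential drop $w_e$. Integrating the cut bounds over the level sets of the potential gives $|\langle w,\varepsilon\rangle|\le\frac\delta2\|w\|_1$. Since $\|\varepsilon\|_A\le1$ always, we obtain $\rho(A)\le\delta$.

The same count of cuts shows that an $L^{-4}$-random edge set connects every component of $G$ with high probability. Apply Proposition 3 with $\mathcal X$ the collection of such sets. The resulting $y$ is equivalent to an integer vector, so it satisfies the hypotheses of Lemma 5 on $(V,X)$. That lemma supplies $z\sim y$ satisfying (2). ∎

A general regular graph becomes sturdy after few edge deletions. The next two lemmas give distinct labels to the deleted edges. Note that a regular graph is magic exactly when $\ker A$ contains a real vector with distinct entries.

**Lemma 7.** Let $G$ be a magic $d$-regular graph with $m$ edges and $d\ge4$, and let $r$ be an odd prime. For every nonempty $Y\subseteq E$, some vector in the kernel of $A$ over $\mathbb F_r$ is nonzero on at least one and at most $5L$ edges of $Y$.

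**Proof.** Call a bipartite component of $G-Y$, possibly a single vertex, a *node* if it contains an end of an edge of $Y$. Over $\mathbb F_r$ or $\mathbb R$, a weighting of $Y$ extends to a kernel vector exactly when its loads have equal sums on the two sides of every node. It therefore suffices to find $j\le5L$ edges of $Y$ that meet fewer than $j$ nodes.

Suppose a node contains at most three ends of edges of $Y$. By regularity, the numbers of ends on its two sides are congruent modulo $d$, so there is exactly one on each side. If these belong to the same edge, the indicator of that edge extends, and we are done. If they belong to distinct edges, those edges have equal values in every real kernel vector. This is impossible because $G$ is magic.

We may thus assume that every node contains at least four ends. Then $|Y|\ge2b$, where $b$ is the number of nodes. The case $b=0$ is trivial. While $b\ge2$ and some node meets at most two edges, delete that node and those edges. This preserves $|Y|\ge2b$. If we reach $b=1$, any two remaining edges suffice.

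Otherwise every remaining node meets at least three remaining edges. Grow a breadth-first tree on the nodes, and put $R=\lceil L\rceil+2$. Suppose at most one non-tree edge meets a node of depth at most $R$. Then all nodes of these depths have at least two children, apart from at most two that have at least one. This gives at least $2^{R-1}>n$ nodes, a contradiction.

So there are two such non-tree edges. Together with the tree paths from the root to the nodes they meet, they form at most $4R+6\le5L$ edges. These edges outnumber the nodes they meet. ∎

**Lemma 8.** Let $G$ be as in Lemma 7, let $Z\subseteq E$, and let $u^0$ be an integer weighting. There is an integer weighting $u$, injective on $Z$, with $Au=Au^0$ and $\|u-u^0\|_\infty=O(L|Z|)$.

**Proof.** Assume $Z\ne\emptyset$, and choose a prime $r$ with $10L|Z|<r=O(L|Z|)$. The matrix $A$ has the same rank over $\mathbb F_r$ and $\mathbb Q$. Its kernel $\mathcal K$ over $\mathbb F_r$ is therefore the reduction of its integer kernel.

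For distinct edges $e,f$, take a real kernel vector with $\kappa_e-\kappa_f=7$ and round it by Lemma 5. The new difference lies in $[1,13]$. Thus $\kappa_e-\kappa_f$ is a nonzero linear form on $\mathcal K$.

Repeated use of Lemma 7 partitions $Z$ into sets $S_1,S_2,\dots$ of size at most $5L$. It also gives vectors $\kappa^i\in\mathcal K$ such that $\kappa^i$ is nowhere zero on $S_i$ and vanishes on all later sets.

Fewer than $5L|Z|$ pairs of edges lie in a common set. By a union bound, some element of $u^0+\mathcal K$ is injective on each $S_i$.

Now process the sets in reverse order. At $S_i$, add a multiple of $\kappa^i$ so that the values on $S_i$ avoid those on all later sets, while injectivity within every set is preserved. Each of these two requirements excludes at most $5L|Z|$ multipliers, so a choice exists. The values on later sets do not change.

We obtain an integer kernel vector $\kappa$ such that $u^0+\kappa$ is injective on $Z$ modulo $r$. By Lemma 5, round $\kappa/r$ to an integer kernel vector $\kappa'$. Then $u=u^0+\kappa-r\kappa'$ is injective on $Z$ and within $3r$ of $u^0$. ∎

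**Proof of Theorem A, parts 1 and 2.** The conditions in part 1 are necessary, because the loads in a component sum to twice its total label.

For sufficiency, we first find an integer weighting $u^0$ with bounded entries, sum $\sigma(I)$, and the desired loads.

- In part 1, the hypotheses say that Lemma 5 applies to $\mu\mathbf 1$.
- In part 2, $d$ is odd and $m$ is even. Decompose $G$ into trails so that each vertex is an end of exactly one trail. Weight each trail alternately by $\pm\frac12$. The number of odd trails is even, so we can make the total zero. Adding $\frac12$ to every weight gives $u^0$, with loads $(d\pm1)/2$.

Next, repeatedly delete fewer than $\lambda$ edges whenever this disconnects a component or makes a nonbipartite component bipartite. Each step increases the number of components plus the number of bipartite components. So we reach a sturdy graph $G-Z$ with $|Z|\le2\lambda n$.

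Lemma 8 gives a weighting $u$ that is injective on $Z$, has the loads of $u^0$, and satisfies
$$\|u\|_\infty=O(nL^{17})\le\delta m.$$
The last inequality uses $d\ge\log^{25}n$ and $L\le2\log n$. Keep the values of $u$ on $Z$, and apply Lemma 6 to $G-Z$ with $\Theta=u(Z)$.

**Part 3.** Here $G$ is $2\lambda$-edge-connected, so we can take $|Z|<\lambda=o(d)$. Use the partition $\mathcal P$ from Section 4, restricted to $E\setminus Z$. Two intervals then account for $(\frac12-o(1))d$ labels at every vertex. Formula (4) gives the upper bound on $R_p$, and Theorem C gives the matching lower bound.

Large regular Turán graphs, including $K_n$, are already sturdy. They are $(n/2)$-edge-connected, and they are either bipartite or contain $\Omega(n)$ disjoint triangles. For them $Z=\emptyset$, so the magic hypothesis need not be checked.

**Part 4.** Add an apex adjacent to all vertices of $G$, and regard the labels of the new edges as vertex labels. Use $m+n$ in place of $m$ in our conventions.

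The new graph is $(d+1)$-edge-connected. It contains at least $d/2$ edge-disjoint triangles, coming from a maximal matching of $G$. Hence it is sturdy.

Give the old edges weight $\mu+a$ and the new edges weight $\mu-da/2$. Choose $a\in\{0,1/d\}$ so that the common load $(d+1)\mu+da/2$ of the old vertices is an integer. The total weight is $\sigma(I)$, so the apex load is also an integer. Apply Lemma 5 and then Lemma 6 with $s=0$. ∎

## 6. Designs: proof of Theorem B

Lemma 5 is special to graphs. For hypergraphs we use the following principle, which needs no regularity or connectivity.

**Theorem 9.** Every uniform hypergraph with $m$ large and $m\ge nL^{26}$ has a set $Z$ of at most $nL^{19}$ edges with the following property. Suppose $u\in\mathbb Z^E$ satisfies $\sigma(u)=\sigma(I)$, $\|u\|_\infty\le\delta m/2$, and
$$|u_e-u_f|\ge\Delta:=3L\sqrt n\qquad\text{for all distinct }e,f\in Z.$$
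Then $Ax=Au$ for some bijection $x:E\to I$.

**Proof.** Let $D$ be a maximal set of columns of $A$ with distinct subset sums. Since $2^{|D|}\le(m+1)^n$, we have $|D|\le2nL$. By maximality, every column is a $\{0,\pm1\}$-combination of those in $D$. Thus
$$A=A_D\Psi$$
for a $\{0,\pm1\}$-matrix $\Psi$. By uniformity, each column of $\Psi$ sums to $1$.

Delete the columns in $D$ from $\Psi$. Then repeatedly delete a column whose current leverage $\tau$ exceeds $L^{-16}$. To count these steps, consider the squared covolume of the integer kernel lattice, which is a positive integer. It equals the squared covolume of the lattice of integer vectors in the row space. By Hadamard's inequality it is initially at most $m^{|D|}$.

If $\tau=1$, the deletion leaves the kernel lattice unchanged and lowers the rank. If $\tau<1$, the deleted coordinate is an integer-valued functional of norm $\sqrt{1-\tau}$ on that lattice. Passing to its kernel multiplies the squared covolume by at most $1-\tau$. Hence there are at most $|D|(1+L^{17})$ steps.

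Let $Z$ be the set of all deleted columns, including $D$, and let $M$ be the remaining matrix. Then $|Z|\le nL^{19}\le\delta m$. The matrix $M$ is admissible, and $\rho(M)\le\delta$ by Lemma 2(d).

Given $u$, apply Proposition 3 to $M$ and $u|_{E\setminus Z}$, obtaining $y$. Move the nonintegral coordinates of $y$ within their unit intervals, keeping its image under $M$ fixed, until at most $|D|$ remain nonintegral. Round these independently without bias. By Hoeffding's inequality, some outcome $z$ satisfies
$$\|z-y\|_\infty\le1,\qquad\|M(z-y)\|_\infty\le\sqrt{|D|L}<\Delta/2.$$

The vector $b=M(z-y)$ is integral and is indexed by $D$. Set $x_e=u_e-b_e$ on $D$ and $x_e=u_e$ on $Z\setminus D$. These values are distinct and lie in $[-\delta m,\delta m]$. Let $\Theta$ be their set.

Since $\sigma(b)=\sigma(z-y)$, condition (2) holds. Proposition 3 labels $E\setminus Z$ by $I\setminus\Theta$, with loads exceeding those of $u|_{E\setminus Z}$ by $A_Db$. The changes on $D$ cancel this excess. ∎

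**Proof of Theorem B.** Necessity is clear, so suppose an integer solution exists. Implied constants may depend on $k$. We have $d\ge n/k$, $d/2\le\theta\le d$ and $L=O(\log n)$. Let $Z$ be given by Theorem 9. We construct a small integer solution that is separated on $Z$.

*A small solution.* By (3), $\theta Q$ maps zero-sum integer vectors to integer kernel vectors. Moreover,
$$\|\theta Qy\|_\infty\le2kd\|y\|_\infty\qquad\text{whenever }\sigma(y)=0.\tag5$$
This plays the role of local decodability in [17].

Take an integer vector $u'$ with $Au'=A(\mu\mathbf 1)$. Round the kernel vector $(u'-\mu\mathbf 1)/\theta$ to a zero-sum integer vector $y'$, moving each coordinate by at most $1$. Then $u^0=u'-\theta Qy'$ is an integer solution, and $\|u^0\|_\infty=O(d)$ by (5).

*Separating most pairs modulo $\theta$.* Choose $\phi$ uniformly from $[0,\theta)^V$, and let $w$ be $A^{\mathsf T}\phi$ minus its mean. Join $e,f\in Z$ in a graph $\Gamma$ if $u^0_e-w_e$ and $u^0_f-w_f$ are within $2\Delta$ on the circle $\mathbb R/\theta\mathbb Z$.

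For distinct edges, $w_e-w_f$ is uniform on this circle. We can therefore fix $\phi$ so that $\Gamma$ has at most $2\Delta|Z|^2/\theta$ edges. At least half the neighbours of any point lie on one side of it and form a clique. So the maximum degree $g$ of $\Gamma$ satisfies
$$g=O\big(1+|Z|\sqrt{\Delta/\theta}\big)=O(n^{3/4}L^{20}).$$

*Separating the remaining pairs.* We use Bang's maximization argument [18]. Orient $\Gamma$ to maximize $\|Qv\|_2$, where
$$v=\sum_{e\to f}(\mathbf 1_e-\mathbf 1_f).$$
For an arc $e\to f$, put $a=\mathbf 1_e-\mathbf 1_f$. Reversing this arc cannot increase the norm, so
$$(Qv)_e-(Qv)_f\ge\|Qa\|_2^2=2-\|Aa\|_2^2/\theta\ge1.\tag6$$
Also $\sigma(v)=0$ and $\|v\|_\infty\le g$.

Let $C=C(k)$ be a large constant. Round $w/\theta+CQv$ to a zero-sum integer vector $y$ by Lemma 4, and put
$$u=u^0+\theta Qy.$$
This is an integer solution. We have $Qw=0$ and $A^{\mathsf T}Aw=\theta w$. Hence (5) and (3) give two coordinatewise estimates:
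$$u=C\theta Qv+O(d),\qquad u=\theta y+u^0-w+O(1).$$
The constants in these error terms do not depend on $C$.

By (6), the first estimate separates every adjacent pair of $\Gamma$ by at least $\Delta$. The second separates every other pair in $Z$ by at least $2\Delta-O(1)\ge\Delta$. Finally,
$$\|u\|_\infty=O(d(g+1))=O(mn^{-1/4}L^{20})\le\delta m/2.$$
Theorem 9 now gives a supermagic labeling.

*Steiner systems.* These are 2-designs, so it remains to find an integer solution when $c$ is an integer. If $m$ is odd, the constant vector $\frac{m+1}2\mathbf 1$ is one.

If $m$ is even, then $d$ is even. We must show that $b=(d/2)\mathbf 1$ belongs to the lattice $\Lambda=A\mathbb Z^E$.

Let $\lambda_j$ be the number of blocks through a $j$-set, so that $\lambda_1=d$ and $\lambda_t=1$. For $j<t$, the columns of the blocks through a $j$-set $S$ sum to
$$\lambda_{j+1}\mathbf 1+(\lambda_j-\lambda_{j+1})\mathbf 1_S.$$
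Compare two $j$-sets that differ by exchanging vertices $v$ and $v'$, and sum over $j=1,\dots,t-1$. This gives $(d-1)(\mathbf 1_v-\mathbf 1_{v'})\in\Lambda$. Thus $\Lambda$ contains $d-1$ times every zero-sum integer vector.

For any edge $e$, the integer vector $b-(m/2)A_e$ has sum zero. It follows that $(d-1)b\in\Lambda$. Also $2b=A\mathbf 1\in\Lambda$, and $d-1$ is odd. Therefore $b\in\Lambda$.

In a Steiner triple system, $n$ is odd and $3m=nd$. So $m\equiv d\pmod2$, and $c=d(m+1)/2$ is always an integer. ∎
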